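\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathptmx}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\dd}{\textup{d}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\bbar}{\begin{pmatrix}}
\newcommand{\ebar}{\end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The geometric Cauchy problem]{An Elementary Solution of the Geometric Cauchy Problem for Timelike CMC and Pseudospherical Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-characteristic curve, together with tangent planes along it, determines a unique timelike surface of given constant mean curvature (CMC) in Lorentz-Minkowski $3$-space, and a unique pseudospherical surface in Euclidean $3$-space. Brander and Svensson proved this with the Birkhoff decomposition of loop groups. We give a proof that needs only the contraction principle and ordinary differential equations. Both kinds of surface satisfy $f_{xy}=c\,f_x\times f_y$, and we solve this equation directly for the immersion. The same argument gives global solutions in the Euclidean case and treats pairs of characteristic curves. We also recover the loop group potentials for the solutions, without using a decomposition theorem.
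\end{abstract}

\keywords{Geometric Cauchy problem, constant mean curvature surfaces, pseudospherical surfaces, successive approximations}
\subjclass[2020]{Primary 53A05, 53A35; Secondary 53A10, 35L71}

\maketitle

\section{Introduction}

Bj\"orling asked for a minimal surface that passes through a given curve and has given tangent planes along it. The same question for another class of surfaces is called the \emph{geometric Cauchy problem} for that class. When the underlying equation is hyperbolic, the natural data are merely smooth, and analytic continuation is not available. Problems of this kind were solved by Aledo, G\'alvez and Mira \cite{agm} for flat surfaces in the $3$-sphere, and by Brander and Svensson \cite{bs} for timelike constant mean curvature (CMC) surfaces in Lorentz-Minkowski space $\LL^3$ and for surfaces of Gauss curvature $-1$ (pseudospherical surfaces) in $\E^3$.

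The proof in \cite{bs} lifts the data to a loop group and applies the d'Alembert representation of Toda \cite{toda} and of Dorfmeister, Inoguchi and Toda \cite{dit}, which has a precursor in work of Krichever \cite{krichever}. The analysis is contained in the Birkhoff decomposition and the smoothness of its factors \cite{ps}. Global existence in $\E^3$ requires the further theorem that this decomposition is global for the relevant real form \cite{jgp}. Later work has adapted the potentials to singular curves \cite{bs2,b}, to Cauchy data for the Gauss map \cite{bt} and to anti-de Sitter space \cite{bg1,bg2}, and it rests on the same decomposition.

Two other routes suggest themselves. One can solve the Gauss equation and then apply Bonnet's theorem. Besides an existence theorem for a hyperbolic equation, this requires the Gauss-Codazzi system, its Cauchy data and the integration of a frame. In the pseudospherical case one can also quote Gu's theorem on wave maps \cite{gu}, which then contains all of the analysis.

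In this article we solve for the immersion itself. In characteristic coordinates both kinds of surface satisfy
\begin{equation}\label{main}
f_{xy}=c\,f_x\times f_y
\end{equation}
for a constant $c$, and the geometric data give $f_x$ and $f_y$ along the curve as half the sum and half the difference of two known vectors. Existence and uniqueness then need no frames, structure equations or loop groups. The one lemma about partial differential equations that we use is proved in a few lines.

The ingredients are not new. Equation \eqref{main} is the hyperbolic form of the usual equation for a conformal CMC immersion. In $\E^3$ it is the equation of Lund and Regge \cite{lr}. For pseudospherical surfaces it follows from the classical Lelieuvre formulae, as recorded in \cite[\S2.1]{bt}. We solve it by Picard's method along characteristics \cite[Chapter V]{ch}, with Bielecki's weighted norm \cite{bielecki}. The use of conserved lengths to obtain global existence is the idea behind \cite{gu}. Our contribution is to combine these into a short and complete proof of the results of \cite{bs}.

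\subsection{Results of this article}\label{results}
A \emph{solution} for a curve $f_0$ with unit normal field $N_0$ is an immersion $f$ of the required class, with unit normal $N$, together with a smooth curve $\sigma$ in its domain such that $f\circ\sigma=f_0$ and $N\circ\sigma=N_0$. As in \cite{bs}, uniqueness is meant locally along the curve: for two solutions $(f,\sigma)$, $(\tilde f,\tilde\sigma)$ and each $t$, we have $f=\tilde f\circ\phi$ for a diffeomorphism $\phi$ between neighbourhoods of $\sigma(t)$ and $\tilde\sigma(t)$. Such a $\phi$ is automatically an isometry.

Section \ref{pdesection} solves \eqref{main}. Theorems \ref{cmcthm} and \ref{psthm} then give existence and uniqueness for non-characteristic curves, as in Theorems 3.1 and 5.3 of \cite{bs}. (We refer throughout to the arXiv text of that paper.) Two hypotheses made there are not needed: the mean curvature may be zero, and in the pseudospherical case $f_0'$ and $N_0'$ may be parallel at some points but not at others.

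Theorems \ref{nullthm} and \ref{asymthm} treat characteristic curves. They correspond to Theorem 3.3 and \S5.2.2 of \cite{bs}, with a necessary compatibility condition added in each case. Finally, Theorem \ref{potthm} shows that the solutions are produced by the explicit potentials of \cite[Theorems 3.2 and 5.3]{bs}.

\medskip
\noindent\textbf{Notation:} Data are smooth, and $J$, $I_1$, $I_2$ are open intervals containing $0$. We write $\ip{\cdot}{\cdot}$ for the inner product of $\E^3$, or of $\LL^3$ with signature $(-++)$, and set $\varepsilon=1$ or $\varepsilon=-1$ accordingly. The norm $|\cdot|$ is always Euclidean. The cross product is defined by $\ip{X\times Y}{Z}=\det(X,Y,Z)$, and satisfies
\begin{equation}\label{triple}
X\times(Y\times Z)=\varepsilon\bigl(\ip{X}{Z}Y-\ip{X}{Y}Z\bigr).
\end{equation}

\section{The Cauchy problem for the immersion}\label{pdesection}

\subsection{Successive approximations}
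We treat data on the diagonal and data on the coordinate axes together, by fixing $\delta=1$ or $\delta=0$ respectively. A \emph{box} is a product of two intervals, which are equal if $\delta=1$, and have $0$ as an interior point if $\delta=0$. With each point $(x,y)$, a box contains the segments joining it to $(x,\delta x)$ and to $(\delta y,y)$. These endpoints make up the \emph{initial set} $\Gamma$, the diagonal or the union of the axes. A non-empty intersection of two open boxes is an open box.

\begin{lemma}\label{picard}
Let $R$ be a compact box and $a$, $b$ continuous vector-valued functions. Let $\Phi$, $\Psi$ be continuous functions of $(x,y,p,q)$ that are Lipschitz in $(p,q)$, uniformly on $R$. Then the problem
\[
p_y=\Phi(x,y,p,q),\quad q_x=\Psi(x,y,p,q),\qquad p(x,\delta x)=a(x),\quad q(\delta y,y)=b(y)
\]
has exactly one continuous solution on $R$.
\end{lemma}

\begin{proof}
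The solutions are the fixed points of the map
\[
(p,q)\longmapsto\Bigl(a(x)+\int_{\delta x}^{y}\Phi,\ \ b(y)+\int_{\delta y}^{x}\Psi\Bigr),
\]
where the integrals are taken along the two segments above. Let $L>0$ be a Lipschitz constant for $\Phi$ and $\Psi$ with respect to $|p|+|q|$. Put $d=|y-\delta x|+|x-\delta y|$, and give the continuous pairs the complete norm $\max_R e^{-4Ld}(|p|+|q|)$.

Moving a distance $s$ from $(x,y)$ along either segment lowers $d$ by at least $s$. So for two pairs at distance $\eta$, each integral differs by at most
\[
L\eta\int_0^\infty e^{4L(d-s)}\,\dd s=\tfrac14\,\eta\, e^{4Ld}.
\]
The map is therefore a contraction with constant $1/2$.
\end{proof}

\subsection{Existence and uniqueness}
We will use the following standard fact \cite[Chapter V, \S\S3--4]{hartman}. If the right hand side of an ordinary differential equation (ODE) is $C^k$, with $k\geq1$, then the solution is a $C^k$ function of the time, the initial time, the initial value and the parameters. For $k=1$ it suffices that the right hand side be continuous, with continuous derivatives in the unknown and the parameters.

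\begin{proposition}\label{pde}
Let $D=I_1\times I_2$ be a box, let $a:I_1\to\real^3$ and $b:I_2\to\real^3$ be smooth, and let $c\in\real$. Consider the problem
\begin{equation}\label{ivp}
f_{xy}=c\,f_x\times f_y,\qquad f_x(x,\delta x)=a(x),\qquad f_y(\delta y,y)=b(y).
\end{equation}
\begin{enumerate}
\item Two smooth solutions on an open box differ by a constant.
\item Each point of $\Gamma\cap D$ lies in an open box on which there is a smooth solution.
\item In $\E^3$ there is a smooth solution on all of $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Writing $\dd f=p\,\dd x+q\,\dd y$, the problem on a box is equivalent to
\begin{equation}\label{system}
p_y=q_x=c\,p\times q,\qquad p(x,\delta x)=a(x),\qquad q(\delta y,y)=b(y).
\end{equation}
Let $\pi$ be the radial retraction onto the ball $\{|p|\leq r\}$. It is bounded and Lipschitz, so Lemma \ref{picard} applies to the \emph{truncated problem}, in which $p\times q$ is replaced by $\pi(p)\times\pi(q)$.

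\textbf{Uniqueness:} On any compact box, two solutions of \eqref{system} solve the same truncated problem once $r$ is large. Hence they coincide.

\textbf{Smoothness:} Let $(p,q)$ be a continuous solution of \eqref{system} on an open box. Regard $p_y=c\,p\times q$ as an ODE for $p$ with parameter $x$. Since $q_x=c\,p\times q$ is continuous, $p$ is $C^1$, and by symmetry so is $q$. If $p$ and $q$ are $C^k$, with $k\geq1$, then so is $p_y=q_x$. Thus $z=p_x$ solves an ODE with $C^k$ coefficients and initial values,
\[
z_y=c\,(z\times q+p\times q_x),\qquad z(x,\delta x)=a'(x)-\delta\, p_y(x,\delta x).
\]
Hence $p$ is $C^{k+1}$, and by symmetry so is $q$.

\textbf{Existence:} Solve the truncated problem on a compact box $R\subset D$, with $r$ greater than $|a|$ and $|b|$ on $R$. If $\delta=0$, take $r$ also greater than the norms on $R$ of the solutions of the linear ODEs
\[
q'=c\,a\times q,\quad q(0)=b(0),\qquad\text{and}\qquad p'=c\,p\times b,\quad p(0)=a(0).
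\]
These then solve the truncated equations along the axes, so they equal $q(x,0)$ and $p(0,y)$. For either value of $\delta$ we get $|p|,|q|<r$ on $\Gamma\cap R$. Each point of $\Gamma$ interior to $R$ therefore lies in an open box on which $|p|,|q|<r$, namely a small square or a thin rectangle along an axis. There \eqref{system} holds, which proves (2).

In $\E^3$ the vector $\pi(p)\times\pi(q)$ is orthogonal to $p$ and $q$. So $|p|=|a(x)|<r$ and $|q|=|b(y)|<r$ on all of $R$. Exhausting $D$ by compact boxes and using (1) gives (3).
\end{proof}

To compare an arbitrary surface with these solutions we need suitable coordinates.

\begin{lemma}\label{coords}
Let $\ell_1$, $\ell_2$ be transverse line fields on a surface. Near any point there are coordinates with $\partial_x\in\ell_1$ and $\partial_y\in\ell_2$. They can be chosen so that a given curve through the point, transverse to both fields, is $t\mapsto(t,t)$. Alternatively, they can be chosen so that given regular integral curves of $\ell_1$ and $\ell_2$, passing through the point at $t=0$, are $t\mapsto(t,0)$ and $t\mapsto(0,t)$.
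\end{lemma}

\begin{proof}
Take for $x$ and $y$ local first integrals of $\ell_2$ and $\ell_1$ with non-zero differentials. Along a curve transverse to $\ell_2$ the function $t\mapsto x(t)$ is locally invertible, and we compose $x$ with its inverse. We do the same for $y$, along a curve transverse to $\ell_1$.
\end{proof}

\section{Timelike CMC surfaces in Lorentz-Minkowski 3-space}\label{cmcsection}

\subsection{Null coordinates}
For null vectors $p,q\in\LL^3$ with $\ip{p}{q}\neq0$, put
\[
n(p,q)=\frac{p\times q}{\ip{p}{q}}.
\]
This depends only on the two null lines, and changes sign when they are interchanged. By \eqref{triple} it is a unit normal to their span, and
\begin{equation}\label{eigen}
n(p,q)\times p=p,\qquad n(p,q)\times q=-q.
\end{equation}

Let $f$ be a timelike immersion in null coordinates, that is, $\ip{f_x}{f_x}=\ip{f_y}{f_y}=0$ and $\ip{f_x}{f_y}\neq0$. We always take $N=n(f_x,f_y)$ as its normal. Differentiating the two null conditions shows that $f_{xy}$ is normal. Since the mean curvature function is $H_f=\ip{f_{xy}}{N}/\ip{f_x}{f_y}$, we get
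\begin{equation}\label{cmceqn}
f_{xy}=H_f\,f_x\times f_y .
\end{equation}

\subsection{The case of non-characteristic curves}\mbox{}

\noindent\textbf{Geometric Cauchy data:} A regular curve $f_0:J\to\LL^3$, timelike or spacelike, and a vector field $V$ along it with $\ip{V}{f_0'}=0$ and $\ip{V}{V}=-\ip{f_0'}{f_0'}$.

\smallskip
The vectors
\[
a=\tfrac12(f_0'+V),\qquad b=\tfrac12(f_0'-V)
\]
are then null, and $\ip{a}{b}=\frac12\ip{f_0'}{f_0'}\neq0$. We orient the prescribed planes by the unit normal $N_0=n(a,b)=f_0'\times V/\ip{V}{V}$.

\smallskip
\noindent\textbf{Geometric Cauchy problem:} Given $H\in\real$, find a timelike surface of constant mean curvature $H$ through $f_0$, with normal $N_0$ along this curve.

\begin{theorem}\label{cmcthm}
Let data as above and $H\in\real$ be given.
\begin{enumerate}
\item There is an open set $W\subset J\times J$, containing the diagonal, and a unique timelike CMC $H$ immersion $f:W\to\LL^3$ with null coordinates $(x,y)$ such that
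\[
f(t,t)=f_0(t),\qquad (f_x-f_y)(t,t)=V(t).
\]
\item This is the unique solution of the geometric Cauchy problem, in the sense of Section \ref{results}.
\end{enumerate}
\end{theorem}

In the isothermal coordinates given by $x=u+v$, $y=u-v$, the conditions read $f(u,0)=f_0(u)$ and $f_v(u,0)=V(u)$. Our $y$ is the negative of the one in \cite[Theorems 3.1 and 5.3]{bs}.

\begin{proof}
\textbf{Item 1:} Consider \eqref{ivp} with $\delta=1$ and $c=H$. As $a+b=f_0'$, we can normalize any solution by $f(t,t)=f_0(t)$. Let $W$ be the union of the open boxes that carry a solution with $\ip{f_x}{f_y}$ nowhere zero. By Proposition \ref{pde} these solutions agree on overlaps, and $W$ contains the diagonal because $\ip{a}{b}\neq0$.

We have $\partial_y\ip{f_x}{f_x}=2H\ip{f_x\times f_y}{f_x}=0$, so $\ip{f_x}{f_x}=\ip{a}{a}=0$. In the same way $f_y$ is null. Thus $f$ is a timelike immersion in null coordinates, and $H_f=H$ by \eqref{cmceqn}. Any other such immersion solves \eqref{ivp}, again by \eqref{cmceqn}, and so equals $f$ on every box in $W$.

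\textbf{Item 2:} Let $(\tilde f,\tilde\sigma)$ be any solution, with normal $\tilde N$. The curve $\tilde\sigma$ is transverse to both null line fields. By Lemma \ref{coords} there are local null coordinates with $\tilde\sigma(t)=(t,t)$, and we order them so that $\tilde N=n(\tilde f_x,\tilde f_y)$. On the diagonal, \eqref{eigen} gives
\[
\tilde f_x-\tilde f_y=\tilde N\times(\tilde f_x+\tilde f_y)=N_0\times(a+b)=a-b=V.
\]
So $\tilde f$ solves \eqref{ivp} on a small box, and equals $f$ there.
\end{proof}

\subsection{The case of null curves}

\begin{theorem}\label{nullthm}
Let $f_1:I_1\to\LL^3$ be a regular null curve, and let $H\in\real$.
\begin{enumerate}
\item Let $f_2:I_2\to\LL^3$ be a null curve with $f_2(0)=f_1(0)$ and $\ip{f_1'(0)}{f_2'(0)}\neq0$. On a neighbourhood $W$ of the origin there is a unique timelike CMC $H$ immersion $f$ in null coordinates with $f(x,0)=f_1(x)$ and $f(0,y)=f_2(y)$. Any CMC $H$ surface on which the two curves cross with normal $n(f_1'(0),f_2'(0))$ agrees with it near the crossing point.
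\item Let $V$ be a null field along $f_1$ with $\ip{f_1'}{V}\neq0$. A CMC $H$ immersion in null coordinates with $f(x,0)=f_1(x)$ and $f_y(x,0)=V(x)$ exists near $I_1\times\{0\}$ if and only if
\begin{equation}\label{compat}
V'=H\,f_1'\times V .
\end{equation}
In that case, near $I_1\times\{0\}$, such immersions are exactly those of item (1), one for each germ of a null curve $f_2$ with $f_2(0)=f_1(0)$ and $f_2'(0)=V(0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Item 1:} Repeat the proof of Theorem \ref{cmcthm}(1) with $\delta=0$, $a=f_1'$, $b=f_2'$ and $f(0,0)=f_1(0)$. Any other surface as described solves the same problem \eqref{ivp}, in the second kind of coordinates from Lemma \ref{coords}.

\textbf{Item 2:} Condition \eqref{compat} is \eqref{cmceqn} along $y=0$, so it is necessary. Suppose that it holds and that $f_2'(0)=V(0)$. On any box carrying a solution of \eqref{ivp}, the fields $f_y(x,0)$ and $V(x)$ solve the same linear ODE and agree at $0$. So they are equal, and $\ip{f_x}{f_y}\neq0$ along $y=0$. By Proposition \ref{pde}(2), $W$ therefore contains $I_1\times\{0\}$. Conversely, any such immersion solves \eqref{ivp} with $f_2(y)=f(0,y)$.
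\end{proof}

\begin{remark}
Condition \eqref{compat} is not among the hypotheses of \cite[Theorem 3.3]{bs}, and it does not follow from them. For $f_1(x)=x(1,1,0)$ and $V(x)=e^x(-1,1,0)$ it fails for every $H$, because $\ip{V'}{f_1'}\neq0$. The two free functions in that theorem amount to the choice of $f_2$; see Section \ref{charpot}.
\end{remark}

\section{Pseudospherical surfaces in Euclidean 3-space}\label{pssection}

\subsection{The Lelieuvre formulae}
We consider pairs of smooth maps $f$, $N$ into $\E^3$ with
\begin{equation}\label{lel}
|N|=1,\qquad f_x=N\times N_x,\qquad f_y=-N\times N_y .
\end{equation}

\begin{lemma}\label{lellemma}
If \eqref{lel} holds, then $f_{xy}=f_x\times f_y$, and $f$ is pseudospherical with normal $N$ wherever it is immersed. Conversely, on a pseudospherical surface the two asymptotic line fields can be ordered so that \eqref{lel} holds in all coordinates along them.
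\end{lemma}

\begin{proof}
Averaging the two expressions for $f_{xy}$ given by \eqref{lel}, we get $f_{xy}=-N_x\times N_y$. The map $X\mapsto N\times X$ is a quarter turn of $N^\perp$, so also $f_x\times f_y=-N_x\times N_y$. Where $f$ is immersed, this last identity says that the Gauss curvature is $-1$.

On a pseudospherical surface, the endomorphism $X\mapsto N\times\dd N(X)$ of the tangent plane is a symmetric map of determinant $-1$ followed by a quarter turn. It has trace $0$ and determinant $-1$, hence eigenvalues $1$ and $-1$. Coordinates along the two eigenlines satisfy \eqref{lel}. These lines are the asymptotic ones, since $\ip{f_x}{N_x}=\ip{f_y}{N_y}=0$.
\end{proof}

Not every solution of $f_{xy}=f_x\times f_y$ is pseudospherical. The next lemma shows that it is enough to check the initial set.

\begin{lemma}\label{normal}
Let $f$ be a smooth solution of $f_{xy}=f_x\times f_y$ on an open box. Let $N$ solve the linear ODE $N_y=N\times f_y$, with smooth unit initial values $N(x,\delta x)$. Suppose that $N\perp f_x$ and $N_x=f_x\times N$ at the points $(x,\delta x)$, and that $N\perp f_y$ at the points $(\delta y,y)$. Then \eqref{lel} holds on the whole box.
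\end{lemma}

\begin{proof}
Write $p=f_x$ and $q=f_y$. Both $N$ and $p$ solve $z_y=z\times q$, which preserves inner products. So $|N|=1$ and $\ip{N}{p}=0$ everywhere. Put $Z=N_x-p\times N$ and $\zeta=\ip{N}{q}$. The Jacobi identity gives $(p\times N)_y=(p\times N)\times q$, and hence
\begin{align*}
Z_y&=N_x\times q+N\times(p\times q)-(p\times N)\times q=Z\times q+\zeta p,\\
\zeta_x&=\ip{N_x}{q}+\ip{N}{p\times q}=\ip{Z}{q}.
\end{align*}
This is a linear system with zero data, so $Z=0$ and $\zeta=0$ by Lemma \ref{picard}. Therefore $N\times N_x=N\times(p\times N)=p$ and $N\times N_y=N\times(N\times q)=-q$.
\end{proof}

\subsection{The non-characteristic case}\mbox{}

\noindent\textbf{Geometric Cauchy data:} A curve $f_0:J\to\E^3$ and a unit vector field $N_0$ along it, with $\ip{f_0'}{N_0}=0$ and with $\ip{f_0'}{N_0'}$ nowhere zero.

\smallskip
\noindent\textbf{Geometric Cauchy problem:} Find a pseudospherical surface through $f_0$, with normal $N_0$ along this curve.

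\begin{theorem}\label{psthm}
Let data as above be given.
\begin{enumerate}
\item There is a unique solution $(f,N)$ of \eqref{lel} on the whole of $J\times J$ with $f(t,t)=f_0(t)$ and $N(t,t)=N_0(t)$. It is weakly regular, that is, $f_x$ and $f_y$ vanish nowhere.
\item Near the diagonal $f$ is a pseudospherical immersion. It is the unique solution of the geometric Cauchy problem, in the sense of Section \ref{results}.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\begin{equation}\label{ab}
a=\tfrac12(f_0'+N_0\times N_0'),\qquad b=\tfrac12(f_0'-N_0\times N_0').
\end{equation}
These vectors are orthogonal to $N_0$, and $a\times b=-\frac12\ip{f_0'}{N_0'}N_0\neq0$ by \eqref{triple}.

\textbf{Existence:} By Proposition \ref{pde}(3), with $\delta=c=1$, there is a solution $f$ of \eqref{ivp} on $J\times J$ with $f(t,t)=f_0(t)$. Solve $N_y=N\times f_y$ with $N(t,t)=N_0(t)$. Since $N_0'=(a-b)\times N_0$, on the diagonal we have
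\[
N_x=N_0'-N_0\times b=a\times N_0 .
\]
So Lemma \ref{normal} gives \eqref{lel}. The lengths $|f_x|=|a(x)|$ and $|f_y|=|b(y)|$ are non-zero. As $a\times b\neq0$, the map $f$ is immersed near the diagonal, and it is pseudospherical there by Lemma \ref{lellemma}.

\textbf{Uniqueness:} Take any solution of \eqref{lel} on an open box with the given values on the diagonal. There $f_x+f_y=f_0'$ and $f_x-f_y=N_0\times N_0'$. By Lemma \ref{lellemma}, $f$ solves \eqref{ivp}, and so it is the map just constructed. The ODE $N_y=N\times f_y$, which follows from \eqref{lel}, then determines $N$. Finally, on any solution of the geometric Cauchy problem the initial curve is nowhere asymptotic. By Lemmas \ref{coords} and \ref{lellemma}, the surface is locally such a solution of \eqref{lel}.
\end{proof}

As an application, the condition on the torsion in \cite[Corollary 5.5]{bs} can be dropped.

\begin{corollary}
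A unit speed curve in $\E^3$ with nowhere vanishing curvature $\kappa$ is a geodesic of a unique pseudospherical surface.
\end{corollary}

\begin{proof}
The curve is a geodesic exactly when the surface normal along it is, up to sign, its principal normal $N_0$. For this field $\ip{f_0'}{N_0'}=-\kappa\neq0$.
\end{proof}

\subsection{The characteristic case}
By Lemma \ref{lellemma}, an asymptotic curve on a pseudospherical surface satisfies $f_0'=\pm N_0\times N_0'$, with opposite signs for the two families. This is the Beltrami-Enneper theorem. Characteristic data must satisfy this condition, and not only $\ip{f_0'}{N_0'}=0$.

\begin{theorem}\label{asymthm}
For $i=1,2$, let $f_i:I_i\to\E^3$ be a regular curve with a unit vector field $N_i$. Suppose that $(f_1,N_1)$ and $(f_2,N_2)$ agree at $0$, and that
\[
f_1'=N_1\times N_1',\qquad f_2'=-N_2\times N_2',\qquad f_1'(0)\times f_2'(0)\neq0 .
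\]
Then \eqref{lel} has a unique solution on $I_1\times I_2$ that restricts to $(f_1,N_1)$ on $y=0$ and to $(f_2,N_2)$ on $x=0$. It is weakly regular, and is a pseudospherical immersion near the origin. Any pseudospherical surface on which the two curves cross, with these normals, agrees with it near the crossing point.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pde}(3) with $\delta=0$, $c=1$, $a=f_1'$, $b=f_2'$ and $f(0,0)=f_1(0)$. Solve $N_y=N\times f_y$ with $N(x,0)=N_1(x)$. The hypotheses give $N_1'=a\times N_1$ and $N_2'=N_2\times b$. The second of these shows that $N(0,y)=N_2(y)$. So Lemma \ref{normal} applies. The remaining claims follow as in Theorem \ref{psthm}, using the second kind of coordinates from Lemma \ref{coords}.
\end{proof}

Apart from the conditions at $0$, the field $N_2$ is an arbitrary regular spherical curve. One asymptotic curve therefore lies locally on infinitely many solutions, and by Lemma \ref{lellemma} they all arise in this way.

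\section{The boundary potential pair}\label{potsection}

The preceding sections do not depend on this one. Here we deduce the loop group description of the solutions from their existence.

\subsection{The d'Alembert construction}
Identify $\E^3$ with $\mathfrak{su}(2)$ and $\LL^3$ with $\mathfrak{sl}(2,\real)$, using the orthonormal bases
\[
\tfrac12\bbar0&i\\i&0\ebar,\ \tfrac12\bbar0&-1\\1&0\ebar,\ \tfrac12\bbar i&0\\0&-i\ebar
\quad\text{and}\quad
\tfrac12\bbar0&-1\\1&0\ebar,\ \tfrac12\bbar0&1\\1&0\ebar,\ \tfrac12\bbar-1&0\\0&1\ebar .
\]
Then $[X,Y]=X\times Y$. (For $\LL^3$ these are half the matrices used in \cite{bs}.) Let $e$ be the diagonal basis vector. A hat indicates dependence on $\lambda\in\C\setminus\{0\}$.

The construction of \cite{toda,dit} starts from a pair of potentials $(\chi,\psi)$. One integrates $\hat X^{-1}\dd\hat X=\chi$ and $\hat Y^{-1}\dd\hat Y=\psi$ with $\hat X(0)=\hat Y(0)=I$, and seeks a factorization
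\begin{equation}\label{split}
\hat X(x)^{-1}\hat Y(y)=\hat H_-\hat H_+ .
\end{equation}
Here $\hat H_+$ and $\hat H_-$ are $\mathrm{SL}(2,\C)$-valued loops that extend holomorphically to the inside and the outside of the unit circle respectively, with $\hat H_-=I$ at $\lambda=\infty$. By Liouville's theorem there is at most one such factorization. One then sets $\hat F=\hat X\hat H_-$ and evaluates at $\lambda=1$ the Sym formula \cite{sym},
\begin{equation}\label{symformula}
\partial_\lambda\hat F\,\hat F^{-1}\quad\text{in }\E^3,\qquad
\frac{1}{2H}\bigl(\partial_\lambda\hat F\,\hat F^{-1}-\Ad_{\hat F}e\bigr)\quad\text{in }\LL^3 .
\end{equation}

\subsection{The potentials for non-characteristic data}
Let $f:W\to\real^3$ be the solution from Theorem \ref{psthm}, with $W=J\times J$, or the one from Theorem \ref{cmcthm}, with $H\neq0$. Put $g=f$ in $\E^3$ and $g=2Hf+N$ in $\LL^3$. Then
\begin{equation}\label{geqn}
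g_x=\varepsilon N\times N_x,\qquad g_y=-\varepsilon N\times N_y,\qquad g_{xy}=g_x\times g_y .
\end{equation}
Only the Lorentzian case needs checking. The tangent vector $N_x+Hf_x$ is orthogonal to the null vector $f_y$, so it is a multiple of $f_y$. Likewise $N_y+Hf_y$ is a multiple of $f_x$. Applying \eqref{eigen} to these two vectors gives the first two equations. As in Lemma \ref{lellemma}, both sides of the third then equal $-\varepsilon N_x\times N_y$.

After a rigid motion we have $N_0(0)=e$. Let $F_0$ be any curve in $\mathrm{SU}(2)$ or $\mathrm{SL}(2,\real)$ with $\Ad_{F_0}e=N_0$ and $F_0(0)=I$. Let $k$ and $m$ be the diagonal and off-diagonal parts of $F_0^{-1}F_0'$. The curve $g_0(t)=g(t,t)$ is known from the data, and we set
\begin{equation}\label{potential}
\hat A=k+\tfrac12\lambda\,(m+w)+\tfrac12\lambda^{-1}(m-w),\qquad w=\Ad_{F_0^{-1}}g_0' .
\end{equation}

\begin{theorem}\label{potthm}
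For the pair $(\chi,\psi)=(\hat A(x)\,\dd x,\ \hat A(y)\,\dd y)$, the factorization \eqref{split} exists at every point of $W$, and \eqref{symformula} equals $f$ there, up to a translation.
\end{theorem}

\begin{proof}
Extend $F_0$ to $W$ by solving $F_yF^{-1}=-g_y$ with $F(x,x)=F_0(x)$. Since $N_y=[-g_y,N]$, we have $\Ad_Fe=N$. By \eqref{triple}, the off-diagonal part of $F^{-1}\dd F$ is then $\varepsilon\Ad_{F^{-1}}(N\times\dd N)$. Hence, by \eqref{geqn},
\[
F^{-1}\dd F=(U+P)\,\dd x+Q\,\dd y,\qquad P=\Ad_{F^{-1}}g_x,\quad Q=-\Ad_{F^{-1}}g_y,
\]
with $U$ diagonal and $P$, $Q$ off-diagonal. Along $x=y$ we have $U=k$, $P+Q=m$ and $P-Q=w$.

The last equation in \eqref{geqn} is the integrability condition for the linear system
\[
\hat G^{-1}\dd\hat G=(\lambda-1)\,g_x\,\dd x+(1-\lambda^{-1})\,g_y\,\dd y,\qquad \hat G(0,0)=I,
\]
which is that of Zakharov and Mikhailov \cite{zm}. The set $W$ retracts along vertical segments onto the diagonal, so it is simply connected and $\hat G$ exists on $W$. The product $\hat F=\hat GF$ satisfies
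\[
\hat F^{-1}\dd\hat F=(U+\lambda P)\,\dd x+\lambda^{-1}Q\,\dd y .
\]
In particular $\hat F(t,t)=\hat X(t)=\hat Y(t)$.

Now put $\hat H_-=\hat X(x)^{-1}\hat F$ and $\hat H_+=\hat F^{-1}\hat Y(y)$. These equal $I$ when $x=y$, and
\[
\partial_y\hat H_-=\lambda^{-1}\hat H_-Q,\qquad \partial_x\hat H_+=-(U+\lambda P)\hat H_+ .
\]
So $\hat H_+$ is entire in $\lambda$, while $\hat H_-$ is entire in $\lambda^{-1}$ and equals $I$ at $\lambda=\infty$. This is the factorization \eqref{split}. The factors inherit the twisting and reality conditions of \cite{bs} from the coefficients of these ODEs.

At $\lambda=1$ we have $\hat G=I$. There $\Ad_{\hat F}e=N$, and $\partial_\lambda\hat F\,\hat F^{-1}=\partial_\lambda\hat G$ has differential $\dd g$. Thus \eqref{symformula} differs from $f$ by a constant.
\end{proof}

In $\LL^3$ the factorization may exist on a larger set than $W$. The surface that \cite{dit} constructs on that set extends $f$, and so it too solves the geometric Cauchy problem.

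\begin{remark}
With the frames chosen in \cite{bs}, and $y$ replaced by $-y$, formula \eqref{potential} gives the potentials of that paper. In $\LL^3$, let $\mu$ and $\nu$ be the $(1,2)$ and $(2,1)$ entries of $\Ad_{F_0^{-1}}f_0'$. Using $\Ad_{F_0^{-1}}N_0'=[m,e]$, we find
\[
\hat A=k+\bbar 0&(m_{12}+H\mu)\lambda-H\mu\lambda^{-1}\\ H\nu\lambda+(m_{21}-H\nu)\lambda^{-1}&0\ebar .
\]
Since $f_0$ is not null, $H\mu$ and $H\nu$ are non-zero. This is the regularity asserted in \cite[Theorem 3.2]{bs}.

In $\E^3$, the coefficients of $\lambda$ and $\lambda^{-1}$ are $\Ad_{F_0^{-1}}a$ and $-\Ad_{F_0^{-1}}b$, with $a$, $b$ as in \eqref{ab}. They are non-zero, so the pair is weakly regular. Choose $F_0$ so that $a$ and $-b$ make angles $-\theta$ and $\theta$ with the first vector of the frame. Then
\[
\hat A=k+\frac i2\bbar 0&|a|e^{-i\theta}\lambda+|b|e^{i\theta}\lambda^{-1}\\ |a|e^{i\theta}\lambda+|b|e^{-i\theta}\lambda^{-1}&0\ebar .
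\]
This is the matrix of \cite[Theorem 5.3]{bs}, with $\alpha=|a|-|b|$, $\beta=|a|+|b|$ and $k=-\theta_v e$. The two cases there arise from solving for these quantities in terms of inner products of $f_0'$ and $N_0'$, a step which \eqref{ab} makes unnecessary.
\end{remark}

\subsection{The potentials for characteristic data}\label{charpot}
The proof of Theorem \ref{potthm} also applies to the solutions of Theorem \ref{nullthm}, with $H\neq0$, and of Theorem \ref{asymthm}. One takes $F(x,0)=F_0(x)$, a frame for the normal along $f_1$, and then $\hat X(x)=\hat F(x,0)$ and $\hat Y(y)=\hat F(0,y)$. The potentials are
\[
\chi=(k+\lambda m)\,\dd x,\qquad \psi=\lambda^{-1}Q_0(y)\,\dd y,\qquad Q_0(y)=Q(0,y).
\]
The free functions in \cite{bs} are the entries of $Q_0$. We check that choosing them is equivalent to choosing the data on the second curve. With $Y(y)=F(0,y)$ we have $Y^{-1}Y'=Q_0$ and $Y(0)=I$. Writing $E_{ij}$ for the matrix units, the relation $g_y=-\Ad_FQ$ gives
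\[
N(0,y)=\Ad_Ye,\qquad f_2'=-\Ad_YQ_0\ \text{ in }\E^3,\qquad f_2'=-\frac{[Q_0]_{12}}{H}\Ad_YE_{12}\ \text{ in }\LL^3 .
\]

Conversely, these formulae define data on a second curve from an off-diagonal $Q_0$. We require in $\E^3$ that $Q_0$ vanish nowhere and that $Q_0(0)$ not be parallel to $f_1'(0)$, and in $\LL^3$ that $[Q_0(0)]_{12}\neq0$. The resulting surface has $N(0,y)=\Ad_Ye$. In $\E^3$ this is part of the data. In $\LL^3$ the vector $f_1'(0)$ is a multiple of $E_{21}$, so $\Ad_Yf_1'(0)$ solves $p'=Hp\times f_2'$. It therefore equals $f_x(0,y)$, and \eqref{eigen} gives the claim. In both cases $F(0,y)$ and $Y$ now solve the same ODE, so the surface has the given $Q_0$ as its potential. The condition $f_2'(0)=V(0)$ of Theorem \ref{nullthm} fixes $[Q_0(0)]_{12}$, and can be met by rescaling $y$.

\begin{thebibliography}{99}

\bibitem{agm}
J~A Aledo, J~A G\'alvez, and P~Mira, \emph{A d'Alembert formula for flat surfaces in the 3-sphere}, J. Geom. Anal. \textbf{19} (2009), 211--232.

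\bibitem{bielecki}
A~Bielecki, \emph{Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem{jgp}
D~Brander, \emph{Loop group decompositions in almost split real forms and applications to soliton theory and geometry}, J. Geom. Phys. \textbf{58} (2008), 1792--1800.

\bibitem{b}
D~Brander, \emph{Pseudospherical surfaces with singularities}, arXiv:1502.04876.

\bibitem{bs}
D~Brander and M~Svensson, \emph{The geometric Cauchy problem for surfaces with Lorentzian harmonic Gauss maps}, J. Differential Geom. \textbf{93} (2013), 37--66; arXiv:1009.5661.

\bibitem{bs2}
D~Brander and M~Svensson, \emph{Timelike constant mean curvature surfaces with singularities}, arXiv:1110.4449.

\bibitem{bt}
D~Brander and F~Tari, \emph{Wave maps and constant curvature surfaces: singularities and bifurcations}, arXiv:1911.06856.

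\bibitem{bg1}
J~Bravo-Gadea, \emph{Lorentz harmonic maps into the hyperbolic plane and spacelike surfaces in anti-de Sitter 3-space}, arXiv:2604.10302.

\bibitem{bg2}
J~Bravo-Gadea, \emph{Timelike surfaces of constant mean and constant Gaussian curvature in anti-de Sitter 3-space via loop groups}, arXiv:2609.33504.

\bibitem{ch}
R~Courant and D~Hilbert, \emph{Methods of mathematical physics}, vol.~II, Interscience, 1962.

\bibitem{dit}
J~Dorfmeister, J~Inoguchi, and M~Toda, \emph{Weierstrass-type representation of timelike surfaces with constant mean curvature}, Contemp. Math. \textbf{308} (2002), 77--99.

\bibitem{gu}
C~H Gu, \emph{On the Cauchy problem for harmonic maps defined on two-dimensional Minkowski space}, Comm. Pure Appl. Math. \textbf{33} (1980), 727--737.

\bibitem{hartman}
P~Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{krichever}
I~M Krichever, \emph{An analogue of the d'Alembert formula for the equations of a principal chiral field and the sine-Gordon equation}, Dokl. Akad. Nauk SSSR \textbf{253} (1980), 288--292.

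\bibitem{lr}
F~Lund and T~Regge, \emph{Unified approach to strings and vortices with soliton solutions}, Phys. Rev. D \textbf{14} (1976), 1524--1535.

\bibitem{ps}
A~Pressley and G~Segal, \emph{Loop groups}, Clarendon Press, Oxford, 1986.

\bibitem{sym}
A~Sym, \emph{Soliton surfaces and their applications}, Geometric aspects of the Einstein equations and integrable systems, Lecture Notes in Physics, vol.~239, Springer, 1985, pp.~154--231.

\bibitem{toda}
M~Toda, \emph{Initial value problems of the sine-Gordon equation and geometric solutions}, Ann. Global Anal. Geom. \textbf{27} (2005), 257--271.

\bibitem{zm}
V~E Zakharov and A~V Mikhailov, \emph{Relativistically invariant two-dimensional models of field theory which are integrable by means of the inverse scattering problem method}, Sov. Phys. JETP \textbf{47} (1978), 1017--1027.

\end{thebibliography}
\end{document}
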